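\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Local strong factorization by simultaneous approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karu's local strong factorization theorem for
toric varieties. Dirichlet's approximation theorem provides a lattice
vector close to the ray of the valuation. A single descent turns this
vector into an edge of both cones, and induction on the dimension
finishes the proof. Factorization for regular local rings then follows,
as before, from Cutkosky's monomialization theorem.
\end{abstract}

\maketitle

\addtocounter{section}{-1}

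\section{Introduction}

A strong factorization of a proper birational map
$X_1\dashrightarrow X_2$ of smooth varieties in characteristic zero
expresses the map by a diagram
\[ X_1 \longleftarrow Y \longrightarrow X_2 \]
in which both arrows are compositions of blowups with smooth centers. A
recent preprint of Y.~Tschinkel and Z.~Zhang \cite{TZ} constructs such
diagrams for projective threefolds over an algebraically closed field.

In the local problem one fixes a valuation and keeps, after each blowup,
only the local ring at its center. In dimension $3$ this problem was
solved by C.~Christensen \cite{Ch} for a class of valuations and by
S.~D.~Cutkosky \cite{C1} for all of them. K.~Karu \cite{K} solved it in
every dimension, using Cutkosky's monomialization theorem \cite{C2,C3}.
The result is as follows (the terms are explained in
Section~\ref{sec-ring}).

\begin{theorem}\label{thm1}
Let $R$ and $S$ be excellent regular local rings with the same fraction
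field $K$, containing a field $k$ of characteristic zero, and dominated
by a valuation $\nu$ of $K$. Suppose that either
\begin{itemize}
\item[(a)] they have the same dimension and one contains the other, or
\item[(b)] some local subring of $K$ dominated by $\nu$ is essentially
  of finite type over both.
\end{itemize}
Then $R$ and $S$ can be taken to the same ring $T$ by monoidal transforms
along $\nu$.
\end{theorem}

A relation between $R$ and $S$ is left implicit in \cite{K}, where it
enters through monomialization. It cannot be omitted
(Remark~\ref{rem-hyp}). Stating it loses no generality, because the
conclusion implies (b). For local rings of varieties over $k$,
condition (b) always holds.

The toric problem is stated in terms of nonsingular cones. The valuation
becomes a vector $v$, and a monoidal transform becomes a star subdivision
after which only the piece containing $v$ is kept. Monomialization reduces
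Theorem~\ref{thm1} to the following theorem, also from \cite{K}.

\begin{theorem}\label{thm2}
If two nonsingular cones $\sigma$ and $\tau$ contain a vector $v$ with
rationally independent coordinates, then they can be taken to the same
cone $\rho$ by smooth star subdivisions along $v$.
\end{theorem}

The proof in \cite{K} and its matrix version by Cutkosky and
H.~Srinivasan \cite{CS} follow one plan. With $\tau\subset\sigma$, they
fix a generator $w_1$ of $\sigma$. Christensen's algorithm puts $w_1$ in
the span of two generators of $\tau$, and a second algorithm improves
this to a relation $w_1=u_1-u_2$. They then work modulo $w_1$, lifting
each subdivision of the quotient in a way that restores the relation.

We choose the direction of projection differently. Our observation is
that in dimension at least $3$, \emph{every} nonzero lattice vector
sufficiently close to the ray through $v$ can be made to span an edge of
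the cone (Lemma~\ref{lem-edge}). Dirichlet's theorem supplies one vector
that works for $\sigma$ and $\tau$ together. One descent on a sum of
nonnegative integers thus replaces both algorithms. The lifting step
disappears, since the two cones now share an edge which the induction
leaves alone.

The device of subtracting two entries of equal sign comes from
Christensen's algorithm; here it is applied to errors of approximation.
Induction by projection and the use of a spare coordinate both occur in
\cite{K}. The two-dimensional case is classical, and the reduction from
rings to cones is Cutkosky's. To our knowledge, Lemma~\ref{lem-edge} and
the use of Dirichlet's theorem in this problem are new.

\section{Local factorization of cones}\label{sec-toric}

Let $N$ be a lattice of rank $n$ and let $v\in N_\RR$ have rationally
independent coordinates. Evaluation at $v$ identifies $\Hom(N,\ZZ)$ with
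a subgroup $\Gamma\subset\RR$. Since $v$ lies in no rational hyperplane,
a nonsingular cone containing $v$ is generated by a basis
$u_1,\ldots,u_n$ of $N$, and
\[ v=x_1u_1+\ldots+x_nu_n,\qquad x_i>0. \]
The numbers $x_i\in\Gamma$ form the dual basis. Hence such cones
correspond bijectively to \emph{positive bases} of $\Gamma$, that is,
unordered $\ZZ$-bases consisting of positive numbers. If $x_i>x_j$, then
\[ x_iu_i+x_ju_j=(x_i-x_j)u_i+x_j(u_i+u_j), \]
so the star subdivision at $u_i+u_j$ along $v$ replaces $x_i$ by
$x_i-x_j$ and keeps the other coordinates.

Call this operation a \emph{subtraction}. A \emph{descendant} of a
positive basis $X$ is a basis obtained from $X$ by finitely many
subtractions, possibly none. Note that every element of $X$ is a
nonnegative integer combination of the elements of any descendant.
Theorem~\ref{thm2} now reads:
\begin{quote}
\emph{Any two positive bases $X$ and $Y$ of a subgroup
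$\Gamma\simeq\ZZ^n$ of $\RR$ have a common descendant.}
\end{quote}
We begin with the classical case.

\begin{lemma}\label{lem-two}
The statement holds for $n\leq 2$.
\end{lemma}

\noindent{\bf Proof.} For $n\leq1$ there is only one positive basis. Let
$X=\{a,b\}$ with $a>b$. A subtraction changes the coefficients $(p,q)$ of
a positive element $pa+qb$ to $(p,p+q)$. As long as the two coefficients
keep strictly opposite signs, the sum of their absolute values drops. So
they eventually become nonnegative, and then remain so. Replacing $X$ by
a descendant, we may assume that
\[ Y=\{pa+qb,\ ra+sb\},\qquad p,q,r,s\geq0. \]
If one of $(p,q)$ and $(r,s)$ is at least the other in both entries, a
subtraction in $Y$ preserves this form and lowers $p+q+r+s$. When this is
no longer so, order $Y$ so that $p>r$ and $s>q$. Then
\[ 1=|ps-qr|\geq(r+1)(q+1)-qr=1+q+r. \]
Thus $q=r=0$ and $p=s=1$, which means that $Y=X$. \qed

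\medskip

A lattice vector $w\in N$ is the same as a homomorphism
$w:\Gamma\to\ZZ$, and its values on a positive basis are its coordinates
in the corresponding cone. The next lemma makes $w$ span an edge.

\begin{lemma}\label{lem-edge}
Let $n\geq3$, let $w:\Gamma\to\ZZ$ be a nonzero homomorphism, and let $X$
be a positive basis such that
\[ |x-w(x)|<1 \quad\text{for all } x\in X. \tag{$*$} \]
Then $X$ has a descendant on which $w$ is positive at one element and
zero at all the others.
\end{lemma}

\noindent{\bf Proof.} Call $x-w(x)$ the \emph{error} of $x$; it is
additive in $x$. On a positive basis satisfying $(*)$ the integers $w(x)$
exceed $-1$, so they are nonnegative. Among the descendants of $X$
satisfying $(*)$, choose one with the least sum $\sum w(x)$. Since
$w\neq0$, some element of it has $w>0$. Suppose that two elements $a,b$
do, and let $c$ be a third element.

We first arrange that two elements with $w>0$ have their errors both in
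$[0,1)$ or both in $(-1,0]$. If $w(c)>0$, two of $a,b,c$ already do. If
$w(c)=0$, then $0<c<1$. While the error of $a$ is positive we have
$a>w(a)\geq1>c$, so we may subtract $c$ from $a$. This keeps $w(a)$ and
lowers the error by $c$. After finitely many steps the error of $a$ lies
in $(-1,0]$. Do the same for $b$.

Now subtract the smaller of these two elements from the larger. Their
errors differ by less than $1$, so $(*)$ still holds. But $\sum w(x)$ has
dropped, a contradiction. \qed

\medskip

\noindent{\bf Proof of Theorem~\ref{thm2}.} We use induction on $n$, and
by Lemma~\ref{lem-two} we may assume that $n\geq3$. Write
$X=\{x_1,\ldots,x_n\}$. By Dirichlet's theorem \cite[Theorem~201]{HW}, a
consequence of the pigeonhole principle, for every $\varepsilon>0$ there
are integers $q\geq1$ and $p_1,\ldots,p_n$ with
\[ |qx_i-p_i|<\varepsilon,\qquad i=1,\ldots,n. \]
Define $w:\Gamma\to\ZZ$ by $w(x_i)=p_i$. If $\varepsilon<x_1$, then
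$w\neq0$. The elements of $Y$ are fixed integer combinations of the
$x_i$, so for small $\varepsilon$ we have $|qz-w(z)|<1$ for all
$z\in X\cup Y$. Rescaling $\Gamma$ by $q$ does not change the problem, so
we may assume that both $X$ and $Y$ satisfy $(*)$.

By Lemma~\ref{lem-edge} we can pass to descendants
\[ X=\{x\}\cup X_0,\qquad Y=\{y\}\cup Y_0, \]
where $w(x),w(y)>0$ and $w$ vanishes on $X_0$ and $Y_0$. Then $X_0$ and
$Y_0$ are positive bases of $H=\ker w$, which has rank $n-1$. Both $w(x)$
and $w(y)$ are the positive generator of $w(\Gamma)$, so $x-y\in H$. By
symmetry assume that $x\geq y$. Write $x-y=dh$ with $d\geq0$ an integer
and $h$ a positive primitive element of $H$. Extend $h$ to a basis $W$ of
$H$, and change signs to make $W$ positive.

The induction hypothesis, applied twice, gives a common descendant $Z$ of
$X_0$, $Y_0$ and $W$. The same subtractions take $X$ to $\{x\}\cup Z$ and
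$Y$ to $\{y\}\cup Z$. Since $Z$ descends from $W$, the number $x-y$ is a
sum of elements of $Z$, with repetitions allowed. Subtract these from $x$
one at a time. Every intermediate value is at least $y>0$, so the
subtractions are allowed, and they take $\{x\}\cup Z$ to $\{y\}\cup Z$.
\qed

\section{Factorization of local rings}\label{sec-ring}

Let $R$ be a regular local ring dominated by the valuation ring $V$ of
$\nu$. Let $P\neq0$ be a prime with $R/P$ regular, and let $f\in P$ have
the least value. The \emph{monoidal transform of $R$ along $\nu$} with
center $P$ is the localization of $R[P/f]$ at its prime of elements of
positive value. If $x_1,\ldots,x_n$ are regular parameters and
$\nu(x_i)>\nu(x_j)$, then replacing $x_i$ by $x_i/x_j$ gives regular
parameters of the transform with center $(x_i,x_j)$. On values, this is a
subtraction.

We use monomialization in the same form as \cite{K} does.

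\begin{theorem}[Cutkosky {\cite[Theorem~4.4]{C2}}]\label{thm-mon}
Let $S\subset R$ be as in case {\rm(a)} of Theorem~\ref{thm1}. After
monoidal transforms of both rings along $\nu$, we still have
$S\subset R$, and there are regular parameters $x_1,\ldots,x_n$ of $R$
and $y_1,\ldots,y_n$ of $S$ and a partition of $\{1,\ldots,n\}$ such that
for every block $I$:
\begin{enumerate}
\item $y_i=\prod_{j\in I}x_j^{a_{ij}}$ for $i\in I$, where $(a_{ij})$ is
  a matrix of nonnegative integers with determinant $\pm1$;
\item the values $\nu(x_j)$, $j\in I$, are rationally independent and
  generate an ordered group $\Gamma_I$ that embeds in $\RR$.
\end{enumerate}
\end{theorem}

The published version \cite[Theorem~5.5]{C3} treats rings essentially of
finite type over $k$; its block form is reproduced in the proof of
\cite[Theorem~3.3]{CS}. In \cite{C4}, monomialization for excellent rings
is quoted with the residue field finitely generated over $k$. Like the
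deduction in \cite{K}, ours uses only the conclusion of
Theorem~\ref{thm-mon} and is valid wherever that conclusion is.

\medskip

\noindent{\bf Proof of Theorem~\ref{thm1}.} In case (a), apply
Theorem~\ref{thm-mon}. For each block $I$, the valuation identifies the
group of Laurent monomials in the $x_j$, $j\in I$, with $\Gamma_I$. The
$x_j$ and the $y_j$ of the block give two positive bases of this group.
By Section~\ref{sec-toric} they have a common descendant. Performing the
corresponding monoidal transforms in every block, we obtain rings $R'$
and $S'$ with the same regular parameters $z_1,\ldots,z_n$.

The ring $S'$ is the localization of $S[z_1,\ldots,z_n]$ at the center of
$\nu$, so $S'\subset R'$. A local map of regular local rings that takes a
regular system of parameters to another is faithfully flat
\cite[Theorem~23.1]{M}. Any element of $R'$ can be written $a/b$ with
$a,b\in S'$, and then $a\in bR'\cap S'=bS'$. Hence $R'=S'$.

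Case (b) reduces to case (a) by two standard facts about an excellent
regular local ring $A\supset k$ with fraction field $K$, dominated by
$\nu$.
\begin{itemize}
\item Every nonzero ideal of $A$ becomes principal after monoidal
  transforms along $\nu$ \cite{H}. Applied to ideals $(a,b)$, this shows
  that any finitely many elements $a/b\in V$ lie in some iterated
  transform of $A$.
\item If a local ring $B\subset K$ dominates $A$ and is essentially of
  finite type over it, then $\dim A-\dim B$ is the transcendence degree
  of the residue field extension \cite[Theorem~15.6]{M}.
\end{itemize}
Replace $S$ by an iterated transform of least dimension. By the two
facts, the residue field of $V$ is now algebraic over that of $S$.
Condition (b) still holds, say with the ring $U$. By the first fact we
can transform $R$ until it contains $U$. Then $R$ dominates $S$ and is
essentially of finite type over it, so $\dim R=\dim S$ by the second
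fact. \qed

\begin{remark}\label{rem-hyp}
Without (a) or (b) the conclusion can fail, even for rings of equal
dimension. Choose $f,g\in tk[[t]]$ with $t,f,g$ algebraically
independent, and let $\nu$ be the order in $t$ on $k(t,f,g)$. The
discrete valuation rings $V_f=k(t,f)\cap k[[t]]$ and
$V_g=k(t,g)\cap k[[t]]$ have characteristic zero, so they are excellent.
Put
\[ R=V_f[g]_{(t,g)},\qquad S=V_g[f]_{(t,f)}. \]
If $g=\sum c_it^i$ and $g_m=\sum_{i>m}c_it^{i-m}$, the iterated
transforms of $R$ along $\nu$ are the rings $V_f[g_m]_{(t,g_m)}$. Such a
ring does not contain $g_m/t\in V_g$, so it does not contain $S$.
\end{remark}

\end{document}
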